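\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Alt}{A}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\def\K{\mathbb{K}}
\def\Kbar{\overline{\mathbb{K}}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
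\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Not}[Def]{Notation}

\title{The structure of optimal spaces of matrices\\ with few eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be an infinite field of characteristic not $2$, and let $1\le k<n$ with $(n,k)\neq(4,2)$. We determine the structure of the linear subspaces of $\Mat_n(\K)$ of greatest dimension in which every matrix has at most $k$ eigenvalues in $\K$ itself. If $k\neq 2$ and $n\neq k+2$, they are all built from the identity matrix, one full diagonal block of size $k-1$, and two spaces of matrices with no non-zero eigenvalue. If $k=2$ or $n=k+2$ there are additional families, which are either explicit or built from the solutions for $(n,k)=(3,1)$.

The results extend to large finite fields, and to characteristic $2$ when $k\notin\{2,3,4\}$ and $n\geq k+4$. For all these fields, the case $k=1$ proves a conjecture of de Seguins Pazzis.
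\end{abstract}

\noindent\emph{AMS MSC:} 15A30, 15A18

\vskip 2mm
\noindent\emph{Keywords:} linear subspace, spectrum, flag, trace orthogonality, Gerstenhaber's theorem

\tableofcontents

\section{Introduction and main results}

\subsection{Main issues}

Let $\K$ be a field with algebraic closure $\Kbar$. We write $\Mat_n(\K)$ for the space of $n\times n$ matrices over $\K$, and $\NT_n(\K)$ and $\Alt_n(\K)$ for its subspaces of strictly upper-triangular and of alternating matrices. Two subspaces of $\Mat_n(\K)$ are \textbf{similar} when they are conjugate under an invertible matrix. \emph{Unless $\Kbar$ is mentioned, ``eigenvalue'' means ``eigenvalue in $\K$'', and multiplicities are not counted.} Following \cite{few}, we call a linear subspace of $\Mat_n(\K)$:
\begin{itemize}
\item \textbf{$k$-spec} if each of its elements has at most $k$ eigenvalues;
\item \textbf{$k^\star$-spec} if each of its elements has at most $k$ non-zero eigenvalues;
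\item \textbf{$\overline{k}$-spec} if each of its elements has at most $k$ eigenvalues in $\Kbar$.
\end{itemize}
A space of one of these kinds is \textbf{optimal} when it has the greatest dimension for its kind. The model for the subject is Gerstenhaber's theorem \cite{Ger}: a space of nilpotent matrices has dimension at most $\binom n2$, with equality only if it is similar to $\NT_n(\K)$. One asks for the analogues of both halves of that theorem. This article is about the second half, the structure of the optimal spaces.

For $\overline k$-spec spaces, the first results are due to Omladi\v c and \v Semrl \cite{OSe} and to Loewy and Radwan \cite{LR}. De Seguins Pazzis classified the optimal spaces for $k=1$ and $k=2$ over all fields of characteristic not $2$ \cite{sole,few}; see \cite{few2} for the state of the problem in characteristic $2$. To state what is known for $k\geq3$, we denote by $\cU\vee\cU'$ the space of all matrices $\begin{bmatrix}A&C\\0&B\end{bmatrix}$ with $A\in\cU$, $B\in\cU'$ and $C$ arbitrary, blocks of size $0$ being allowed, and we put
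$$d(n,k):=\binom n2+\binom k2+1.$$

\begin{theo}[Omladi\v c and \v Sivic \cite{OSi}]\label{OS}
Let $\K$ be algebraically closed of characteristic $0$, and let $3\le k<n$. The optimal $\overline k$-spec subspaces of $\Mat_n(\K)$ have dimension $d(n,k)$, and each of them is similar to a space $\K I_n\oplus(\NT_p(\K)\vee\Mat_{k-1}(\K)\vee\NT_q(\K))$.
\end{theo}

When only the eigenvalues in $\K$ are counted, the basic structure theorem is the following one. A matrix $P\in\Mat_n(\K)$ is called \textbf{non-isotropic} if $X^TPX\neq0$ for all non-zero $X\in\K^n$.

\begin{theo}[Quinlan \cite{Quinlan}, de Seguins Pazzis \cite{rank,affine}]\label{trivial}
The optimal $0^\star$-spec subspaces of $\Mat_n(\K)$ have dimension $\binom n2$. If $\#\K>2$, they are the spaces similar to $P_1\Alt_{n_1}(\K)\vee\cdots\vee P_s\Alt_{n_s}(\K)$ with $P_1,\dots,P_s$ non-isotropic, and each $P_i\Alt_{n_i}(\K)$ is irreducible.
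\end{theo}

The dimensions of the optimal $1$-spec and $2$-spec spaces were found in \cite{sole,few,few2}, but their structure has remained open. For $k=1$ it is the object of Conjecture~1 of \cite{sole}. For $k=2$ it was judged in \cite{few} to lie beyond the available methods. The difficulty is that the $k$-spec condition is not Zariski-closed and does not survive an extension of scalars. In particular, as noted in \cite{few2}, the method of \cite{OSi} does not apply to it.

We solve the structure problem for all $k$ at once. Over the fields considered below, the optimal dimension is $d(n,k)$; this comes out of the first step of the proof (Corollary~\ref{bound}).

\subsection{Additional notation}

In all our statements:
\begin{itemize}
\item $\cT$ and $\cT'$ are optimal $0^\star$-spec spaces, possibly of size $0$;
\item $J$ is a matrix of $\Mat_2(\K)$ with no eigenvalue.
\end{itemize}
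A matrix $D$ is \textbf{compatible} with $\cT$ if there are decompositions $\cT=\cT_1\vee\cdots\vee\cT_s$ and $D=\varepsilon_1I_{n_1}\oplus\cdots\oplus\varepsilon_sI_{n_s}$ with the same block sizes and with all $\varepsilon_i\in\{0,1\}$. The matrix units are denoted by $E_{i,j}$.

\begin{Def}
An optimal $1$-spec subspace of $\Mat_n(\K)$ is \textbf{standard} if it has the form $\K I_n\oplus\cT$, and \textbf{exceptional} otherwise.
\end{Def}

\begin{Not}
Let $k\geq2$. We denote by $\cX_J$ and $\cY_J$ the subspaces of $\Mat_{k+2}(\K)$ formed respectively by the matrices
$$\begin{bmatrix}A&C\\0&aI_2+bJ\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}aI_2+bJ&C\\0&A\end{bmatrix},$$
where $a,b,C$ are arbitrary and $A\in\Mat_k(\K)$ has first column $(a,b,0,\dots,0)^T$.

For $X\in\K^3$, let $[X]$ be the matrix of the cross product $Y\mapsto X\times Y$. Given a non-isotropic $P\in\Mat_3(\K)$, we denote by $\cZ_P$ the space of all matrices of $\Mat_{k+2}(\K)$ whose first three columns have the form
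$$\begin{bmatrix}aI_3+[X]P\\X^T\\ [0]_{(k-2)\times3}\end{bmatrix}\qquad(a\in\K,\ X\in\K^3).$$
\end{Not}

These three spaces have dimension $k^2+k+2=d(k+2,k)$, and they are $k$-spec. Indeed, if $b=0$ (respectively, $X=0$), there are at most $k-1$ eigenvalues other than $a$. Otherwise there is a $2$-dimensional invariant subspace or quotient that carries no eigenvalue. For $\cZ_P$ it is the plane $\{Y\in\K^3:X^TY=0\}$: if a non-zero $Y$ in it satisfied $X\times PY=\lambda Y$, then $\lambda Y^TPY=0$, so $\lambda=0$, so $PY\in\K X$, and finally $Y^TPY=0$.

\subsection{Spaces of maximal dimension}

In the next three theorems, \emph{$\K$ is infinite with characteristic not $2$}.

\begin{theo}\label{main1}
If $n\neq3$, every optimal $1$-spec subspace of $\Mat_n(\K)$ is standard.
\end{theo}

From now on, $\cF$ and $\cF'$ denote exceptional $1$-spec subspaces of $\Mat_3(\K)$.

\begin{theo}\label{main2}
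Let $n=3$ or $n\geq5$. Up to similarity, the optimal $2$-spec subspaces of $\Mat_n(\K)$ are the following:
\begin{enumerate}[(i)]
\item $\K I_n\oplus\K D\oplus\cT$, where $D$ is non-scalar and compatible with $\cT$;
\item $\K I_n\oplus\K(D\oplus J\oplus D')\oplus(\cT\vee\K I_2\vee\cT')$, where $D$ and $D'$ are compatible with $\cT$ and $\cT'$ respectively, and $D\oplus D'$ is non-scalar;
\item $\K I_n\oplus(\cT\vee\cF\vee\cT')$, if $n\geq5$;
\item $\cF\vee\cF'$, if $n=6$.
\end{enumerate}
\end{theo}

\begin{theo}\label{main3}
Let $3\le k<n$. Up to similarity, the optimal $k$-spec subspaces of $\Mat_n(\K)$ are the following:
\begin{enumerate}[(i)]
\item $\K I_n\oplus(\cT\vee\Mat_{k-1}(\K)\vee\cT')$;
\item if $n=k+2$, the spaces $\cF\vee\Mat_{k-1}(\K)$, $\cX_J$, $\cY_J$, $\cZ_P$ and their transposes.
\end{enumerate}
\end{theo}

The diagonal blocks show that all the listed spaces are $k$-spec with dimension $d(n,k)$. In type (ii) of Theorem~\ref{main2}, for example, either the coefficient of $J$ is non-zero and the middle block has no eigenvalue, or it is zero and the outer blocks have at most one eigenvalue between them. This family, like $\cX_J$, $\cY_J$ and $\cZ_P$, does not exist over an algebraically closed field.

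In characteristic $2$ we prove the following.

\begin{theo}\label{main4}
Let $\K$ be infinite with characteristic $2$. Let $k=1$ or $k\geq5$, and let $n\geq k+4$. Up to similarity, the optimal $k$-spec subspaces of $\Mat_n(\K)$ are the spaces $\K I_n\oplus(\cT\vee\Mat_{k-1}(\K)\vee\cT')$.
\end{theo}

For fixed $n$ and $k$, the conclusion of each of these theorems is a first-order sentence about $\K$. By the compactness theorem, \emph{there is an integer $q(n)$ such that ``infinite'' may be replaced with ``having at least $q(n)$ elements'' in Theorems~\ref{main1} to~\ref{main4}}. Conjecture~1 of \cite{sole} asserts that every optimal $1$-spec space is standard if $n\geq5$. Thus, for each $n$, it holds over all fields except possibly finitely many finite ones.

We also obtain an extension of Theorem~\ref{OS}, and the optimal $k^\star$-spec spaces.

\begin{cor}\label{maincor}
Let $\K$ be infinite with characteristic not $2$.
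\begin{enumerate}[(a)]
\item Let $3\le k<n$. Every optimal $\overline k$-spec subspace of $\Mat_n(\K)$ has the form given in Theorem~\ref{OS}, unless $\K$ has characteristic $3$ and $n=k+2$. In that case one must add $\cF\vee\Mat_{k-1}(\K)$ and its transpose, with $\cF$ exceptional and $\overline1$-spec.
\item Let $2\le k\le n$. Up to similarity, the optimal $k^\star$-spec subspaces of $\Mat_n(\K)$ are the spaces $\cT\vee\Mat_k(\K)\vee\cT'$.
\end{enumerate}
\end{cor}

We do not treat small finite fields, nor the remaining cases in characteristic $2$. Nor do we list the solutions for $(n,k)=(3,1)$ and $(n,k)=(4,2)$. The following examples show that these two cases are of a different nature.
\begin{itemize}
\item Every non-zero matrix of $\Alt_3(\R)$ has non-real eigenvalues. Hence $\R I_3\oplus\cU$ is $1$-spec for every $3$-dimensional $\cU\subset\mathfrak{sl}_3(\R)$ close to $\Alt_3(\R)$. This gives an open subset of a $15$-dimensional Grassmannian, whereas the standard spaces depend on at most $8$ parameters.
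\item Let $f,g:\K^2\to\mathfrak{sl}_2(\K)$ be linear maps such that the binary quartic $\det f\cdot\det g$ has no repeated factor. The $8$-dimensional space of all matrices $\begin{bmatrix}aI_2+f(x)&C\\0&bI_2+g(x)\end{bmatrix}$ is $2$-spec if and only if the genus one curve $y^2=-\det f(x)$, $z^2=-\det g(x)$ in $\PP^3$ has no $\K$-point.
\end{itemize}

\subsection{Structure of the article}

In contrast with \cite{few} and \cite{OSi}, there is no induction on $n$ or $k$. We look at the elements of a $k$-spec space $\cV$ that stabilize a generic flag. All their eigenvalues lie in $\K$, so the hypothesis on them is algebraic. Section~\ref{flags} shows that they commute with the corresponding elements of the trace-orthogonal space $\cV^\perp$, and this determines them when $\cV$ is optimal.

Section~\ref{basic} collects some lemmas, and Section~\ref{one} deals with $k=1$. For $k\geq2$, we find a large space of rank~$1$ operators in $\cV$ (Section~\ref{rankone}), and we show that it gives rise to invariant subspaces unless $n=k+2$ (Section~\ref{invariant}). The classification is completed in Section~\ref{end}, and Section~\ref{char2} is devoted to characteristic~$2$.

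Trace orthogonality has been used in such problems since \cite{MOR}. The idea of applying Atkinson's theorem to them, which we follow in Section~\ref{one}, comes from \cite{prim}.

\emph{Until Section~\ref{char2}, the field $\K$ is infinite with characteristic not $2$.}

\section{Good flags}\label{flags}

We identify $\Mat_n(\K)$ with $\End(E)$, where $E=\K^n$. For subspaces $W,W'$ of $E$ and $\cV$ of $\End(E)$, we put
$$\cH(W,W'):=\{u\in\End(E):u(W)=0,\ u(E)\subset W'\},\qquad \cH(W):=\cH(W,W),$$
$$\cV_W:=\{u\in\cV:u(W)\subset W\}.$$
The annihilator of $W$ in $E^\star$ is denoted by $W^\circ$, and $x\otimes\varphi$ is the operator $y\mapsto\varphi(y)x$. Orthogonality in $\End(E)$ refers to the form $\tr(uv)$.

A \textbf{flag} is a chain $(E_0,\dots,E_n)$ of subspaces of $E$ with $\dim E_i=i$. Given a flag, $\fb$ is the algebra of operators that stabilize it, and the \textbf{diagonal} of $u\in\fb$ is the list $\delta(u)\in\K^n$ of the scalars it induces on the lines $E_i/E_{i-1}$. For a subspace $\fa$ of $\K^n$, put $\fb_\fa:=\delta^{-1}(\fa)$. Then
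$$(\fb_\fa)^\perp=\fb_{\fa^\perp},$$
where $\fa^\perp$ refers to the standard bilinear form on $\K^n$.

Since $\K$ is infinite, the set of flags and its Cartesian powers are irreducible for the Zariski topology. ``Generic'' means ``in a non-empty open subset''. The dimension of $\cV\cap\fb_\fa$ is an upper semicontinuous function of the flag.

\begin{Def}
A flag is \textbf{good} for $\cV$ if it minimizes $\dim(\cV\cap\fb)$. The space $\cV$ is \textbf{transverse} if $\cV+\fb=\End(E)$ for its good flags.
\end{Def}

Good flags are generic. In particular, if one member $E_i$ of a good flag varies between $E_{i-1}$ and $E_{i+1}$, the flag remains good with finitely many exceptions.

The next lemma is the key to the article. Its proof is the first-order argument at a point of maximal rank, which goes back to Flanders \cite{Flanders}.

\begin{lemma}[Commutation lemma]\label{commute}
Let $\cV\subset\End(E)$ and $\fa\subset\K^n$ be linear subspaces, and take a flag that minimizes $\dim(\cV\cap\fb_\fa)$. Then every $u\in\cV\cap\fb_\fa$ commutes with every $v\in\cV^\perp\cap\fb_{\fa^\perp}$.
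\end{lemma}

\begin{proof}
Let $u_1,\dots,u_r\in\fb_\fa$ give a basis of $(\cV+\fb_\fa)/\cV$. Let $w\in\End(E)$, and put $g_t:=\id+tw$. Whenever $g_t$ is invertible, the choice of the flag shows that $g_t\fb_\fa g_t^{-1}$ has dimension at most $r$ modulo $\cV$. As $u\in\cV$, the $r+1$ operators
$$g_tu_1g_t^{-1},\ \dots,\ g_tu_rg_t^{-1},\qquad t^{-1}(g_tug_t^{-1}-u)=[w,u]g_t^{-1}$$
are linearly dependent modulo $\cV$ for infinitely many $t$, and hence also for $t=0$. Thus $[w,u]\in\cV+\fb_\fa$, and so $\tr(w[u,v])=\tr([w,u]v)=0$. This holds for all $w$.
\end{proof}

Given a partition of $\{1,\dots,n\}$, we denote by $\fa\subset\K^n$ the space of lists that are constant on each class, by $I$ the union of the classes with one element, and by $m$ the cardinality of $I$.

\begin{prop}\label{pattern}
Let $\cV$ be a $k$-spec subspace of $\End(E)$, with $1\le k<n$. There is a partition of $\{1,\dots,n\}$ into $k$ classes such that, for every good flag:
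\begin{enumerate}[(a)]
\item the elements of $\cV^\perp\cap\fb_{\fa^\perp}$ commute with those of $\cV\cap\fb$, and every $\tau\in\fa^\perp$ is the diagonal of one of them;
\item in a suitable basis $(e_1,\dots,e_n)$ adapted to the flag,
\begin{equation}\label{shape}
\cV\cap\fb\subset\Diag(\fa)\oplus\Vect(E_{a,b}\mid a,b\in I,\ a<b).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $e$ be the minimum of $\dim(\cV\cap\fb)$. For any flag, the vector space $\delta(\cV\cap\fb)$ is covered by the spaces $\fa$ attached to the partitions into $k$ classes, so it lies in one of them. The finitely many closed conditions $\dim(\cV\cap\fb_\fa)\geq e$ therefore cover the set of flags, and by irreducibility one of them holds identically. We choose the corresponding partition.

A good flag then satisfies $\cV\cap\fb=\cV\cap\fb_\fa$ and minimizes $\dim(\cV\cap\fb_\fa)$, so Lemma~\ref{commute} applies. Taking orthogonals in $\cV\cap\fb\subset\fb_\fa$ gives $\fb_{\fa^\perp}\subset\cV^\perp+\Ker\delta$. This proves (a).

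The space $\fa^\perp$ consists of the lists whose sum over each class is zero. As the characteristic is not $2$, a generic $\tau\in\fa^\perp$ vanishes on $I$ and has distinct non-zero entries outside $I$. Take $v\in\cV^\perp\cap\fb$ with such a diagonal, and choose $e_a\in E_a\smallsetminus E_{a-1}$ in the generalized eigenspace of $v$ for $\tau_a$. The elements of $\cV\cap\fb$ stabilize these generalized eigenspaces, which gives \eqref{shape}.
\end{proof}

Since $k<n$, we have $m\le k-1$, and hence
$$\dim\cV\le\binom n2+\dim(\cV\cap\fb)\le\binom n2+k+\binom m2\le\binom n2+k+\binom{k-1}2=d(n,k).$$
The case of equality is what we need.

\begin{cor}\label{bound}
Let $1\le k<n$. An optimal $k$-spec subspace of $\End(E)$ has dimension $d(n,k)$, contains $\id$ and is transverse. Moreover, \eqref{shape} is an equality for every good flag, and either $m=k-1$ or $(k,m)=(2,0)$.
\end{cor}

\section{Some basic lemmas}\label{basic}

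\subsection{Transverse spaces}

\begin{lemma}\label{blocks}
Let $\cV$ be transverse, and let $0=W_0\subset\cdots\subset W_r=E$ be $\cV$-invariant subspaces. There are flags of the spaces $W_i/W_{i-1}$, with stabilizers $\fb_i$, such that the natural map $\cV\to\prod_i\End(W_i/W_{i-1})/\fb_i$ is surjective.
\end{lemma}

\begin{proof}
Choose a good flag in which $F_i:=E_{n-\dim W_i}$ is complementary to $W_i$ for every $i$. In the decomposition $E=\bigoplus_i(W_i\cap F_{i-1})$, the space $\cV$ is block upper-triangular. The space $\fb$ is block lower-triangular, and its diagonal blocks stabilize the flags induced on the quotients $F_{i-1}/F_i$. Now project the equality $\cV+\fb=\End(E)$ onto the diagonal blocks.
\end{proof}

\begin{lemma}\label{three}
Let $\cV$ be transverse, with $n\geq3$. Then $\cV$ is the sum of the spaces $\cV_G$, where $G$ ranges over the lines and hyperplanes that belong to good flags.
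\end{lemma}

\begin{proof}
In a basis adapted to a good flag, the entries of an element of $\cV$ below the diagonal can be prescribed at will. Hence
$$\cV_{E_1}+\cV_{E_{n-1}}=\{u\in\cV:u(E_1)\subset E_{n-1}\},$$
which is a hyperplane of $\cV$. Replace $E_1$ with another line of $E_2$ for which the flag stays good. This gives a different hyperplane, because the $(n,1)$ and $(n,2)$ entries are independent linear forms on $\cV$.
\end{proof}

\begin{lemma}[Spanning lemma]\label{span}
Let $\cV$ be transverse and contain $\id$. Let $H\subset W'$ be $\cV$-invariant subspaces, with $H$ and $E/W'$ not both zero. Let $\cV'$ be the span of the elements of $\cV$ that have an eigenvalue on $H$ or on $E/W'$, and suppose that $\cV'\neq\cV$.

Then one of $H$ and $E/W'$ is zero and the other is a plane. On this plane $\cV$ induces a space of the form $\K I_2\oplus\K J$, and $\cV'$ is the hyperplane of the elements that induce a scalar.
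\end{lemma}

\begin{proof}
If both spaces were non-zero, then by Lemma~\ref{blocks} every $u\in\cV$ would be the sum of an element of $\cV$ that is triangularizable on $H$ and one that is triangularizable on $E/W'$. So exactly one is non-zero. Let $r$ be its dimension, and let $\cU$ be the space induced on it by $\cV$. Then $\cV'$ is the inverse image of the span $\cU'\neq\cU$ of the elements of $\cU$ that have an eigenvalue.

Clearly $r\neq1$. The space $\cU$ is transverse by Lemma~\ref{blocks}, so $r=2$ by Lemma~\ref{three}. The stabilizer in $\cU$ of any line has codimension at most $1$, so it equals $\cU'$. Hence $\cU'$ is a hyperplane of $\cU$ and consists of scalars.
\end{proof}

\subsection{Placing eigenvalues}

Fix subspaces $W\subset W'$ of $E$, and put $s:=\max(1+\dim W'/W,\,2)$. For $u\in\End(E)$, let $W_u$ be the largest $u$-invariant subspace of $W$, and $W^u$ the smallest $u$-invariant subspace that contains $W'$. All the elements of $u+\cH(W,W')$ stabilize $W_u$ and $W^u$, and they induce the same operators as $u$ on $W_u$ and $E/W^u$.

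We say that $u$ has \textbf{$r$ free eigenvalues} if, for every finite set $\Sigma\subset\K$, some element of $u+\cH(W,W')$ has at least $r$ eigenvalues outside $\Sigma$. The following lemma is a weak form of pole assignment by output feedback (compare \cite{Kimura}); it is also related to the Erasure Lemma of \cite{triang}.

\begin{lemma}\label{place}
\begin{enumerate}[(a)]
\item The operator $u$ has $\max(\dim W^u/W,\,\dim W'/W_u)$ free eigenvalues.
\item If $u$ does not stabilize both $W$ and $W'$, it has $s$ free eigenvalues.
\item If $\dim W^u/W_u>s$, it has $s+1$ free eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\lambda$ outside $\Sigma$ and outside the spectrum of $u$, put $G_\lambda:=(u-\lambda\id)^{-1}W'\subset W^u$. A linear form that vanishes on infinitely many $G_\lambda$ vanishes on every $u^jW'$, as one sees by expanding the resolvent at infinity. So a proper subspace of $W^u$ contains only finitely many of the $G_\lambda$.

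We can therefore choose distinct scalars $\lambda_j$ and vectors $x_j\in G_{\lambda_j}$ whose classes form a basis of $W^u/W$. Some $h\in\cH(W,W')$ satisfies $h(x_j)=\lambda_jx_j-u(x_j)$ for all $j$, and the $\lambda_j$ are eigenvalues of $u+h$. Transposing, which replaces $(W,W')$ with $(W'^\circ,W^\circ)$, gives the other count.

(b) This follows from (a), except when $W=W'$ and $\dim W^u/W_u=2$. In that case $u$ induces on $W^u/W_u$ a $2\times2$ matrix whose lower-left entry is non-zero and whose upper-right entry can be changed at will. If its trace is $t$, we can thus obtain the eigenvalues $\lambda$ and $t-\lambda$ for any $\lambda$. For generic $\lambda$ they are distinct and lie outside $\Sigma$.

(c) By (a), we may assume that $u$ stabilizes neither $W$ nor $W'$. Transposing if necessary, we may also assume that $\dim W^u/W\geq2$. Take $w\in W$ with $u(w)\notin W$. Both $W'$ and $W+\K u(w)$ are proper subspaces of $W^u$, so some $G_\lambda$ contains a vector $x$ that lies in neither. After adding an element of $\cH(W,W')$ to $u$, we have $u(x)=\lambda x$.

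Let $\overline W\subset\overline{W'}$ be the images of $W\subset W'$ in $E/\K x$. This pair has the same value of $s$, and $u$ does not stabilize $\overline W$. Every element of $\cH(\overline W,\overline{W'})$ lifts to an element of $\cH(W,W')$ that vanishes at $x$. It remains to apply (b) in $E/\K x$, with the set $\Sigma\cup\{\lambda\}$.
\end{proof}

Taking for $\Sigma$ the spectrum of $u$, we obtain:

\begin{cor}\label{placecor}
Let $\cV$ contain $\cH(W,W')$, and suppose that $u\in\cV$ does not stabilize both $W$ and $W'$. Then $\cV$ is not $(s-1)$-spec. If it is $s$-spec, then $\dim W^u/W_u=s$, and $u$ has no eigenvalue on $W_u$ or on $E/W^u$.
\end{cor}

\section{Large spaces of matrices with at most one eigenvalue}\label{one}

\subsection{Two preliminary results}

\begin{lemma}\label{reducible}
Let $p,q\geq1$. An optimal $1$-spec space that is included in $\Mat_p(\K)\vee\Mat_q(\K)$ has the form $\K I_{p+q}\oplus(\cT\vee\cT')$, with $\cT\subset\Mat_p(\K)$ and $\cT'\subset\Mat_q(\K)$. In particular, exceptional spaces are irreducible.
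\end{lemma}

\begin{proof}
The space $\cU$ of pairs of diagonal blocks has dimension at least $\binom p2+\binom q2+1$. Its second projection is $1$-spec, so it has dimension at most $\binom q2+1$. The space $\cT:=\{A:(A,0)\in\cU\}$ is $0^\star$-spec, so it has dimension at most $\binom p2$. All three inequalities must be equalities. Hence $\cT$ is optimal and the upper-right block is arbitrary. Likewise $\cT':=\{B:(0,B)\in\cU\}$ is optimal, and the result follows.
\end{proof}

We shall use Atkinson's theorem on semi-primitive spaces of bounded rank (\cite{AL,Atk}; see Theorem~1 of \cite{prim}). Applied to the transposes of the evaluation maps $u\mapsto u(x)$, it reads as follows; see also \cite{few2} for this kind of formulation.

\begin{theo}[Atkinson]\label{atkinson}
Let $E$ and $G$ be finite-dimensional vector spaces over an infinite field, let $\cK$ be a linear subspace of $\Hom(E,G)$, and put $r:=\max_{x\in E}\dim\cK x$. Assume that this maximum is unchanged when $\cK$ is composed with the projection of $G$ onto its quotient by any line. Then $\dim\cK\le\binom{r+1}2$.

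If equality holds and $\dim G=r+1\geq3$, there is a bilinear form $\beta$ on $E\times G$, with zero right radical, such that $\beta(x,u(x))=0$ for all $x\in E$ and $u\in\cK$.
\end{theo}

\subsection{Proof of Theorem \ref{main1}}

The case $n=1$ is trivial. If $n=2$, the space is $\K I_2\oplus\K M$, and it suffices to subtract from $M$ its eigenvalue, if it has one. Let now $\cV$ be an optimal $1$-spec subspace of $\End(E)$ with $n\geq4$. By Lemma~\ref{reducible}, we may assume that $\cV$ is irreducible.

\begin{claim}\label{intransitive}
There exist $c\in\{1,3\}$ and a subspace $\cK\subset\cV$ of dimension $\binom n2-\binom c2$ such that $\dim\cK x\le n-c$ for all $x\in E$.
\end{claim}

\begin{proof}
Let $G=E_r$ belong to a good flag, with $1\le r\le3$. Then $\cV_G$ has codimension $r(n-r)$ in $\cV$, and it meets $\cH(G)$ trivially since $\cV\cap\fb=\K\id$. So $\cV_G\oplus\cH(G)$ is an optimal $1$-spec space. By Lemma~\ref{reducible}, it induces on $G$ a space of dimension $\binom r2+1$. Hence the restrictions to $G$ of the elements of $\cV$ form a space of dimension $r(n-r)+\binom r2+1$.

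For $x\in E$, let $\Lambda_x\subset\cV^\star$ be the space of the linear forms $u\mapsto\varphi(u(x))$, with $\varphi\in E^\star$. We have just shown that, for a generic triple $(x,y,z)$, the spaces $\Lambda_x$, $\Lambda_x+\Lambda_y$ and $\Lambda_x+\Lambda_y+\Lambda_z$ have dimensions $n$, $2n-2$ and $3n-5$. Therefore, generically,
\begin{equation}\label{lambda}
\dim(\Lambda_x\cap\Lambda_y)=2\quad\text{and}\quad\dim\bigl(\Lambda_x\cap(\Lambda_y+\Lambda_z)\bigr)=3.
\end{equation}
By taking sufficiently many generic vectors, we find a finite set $Z\subset E$ such that \eqref{lambda} holds for all distinct $x,y,z\in Z$, and no non-zero polynomial of degree at most $n$ vanishes on $Z$. Considering minors, we see that the inequality $\dim\cK x\le n-c$ need only be checked for $x\in Z$.

If the spaces $\Lambda_x$, $x\in Z$, have a common non-zero element, we take its kernel for $\cK$, and $c=1$. Assume that they have none. Recall that if $r$-dimensional subspaces meet pairwise in dimension at least $r-1$, then they all contain one $(r-1)$-dimensional subspace or they all lie in one $(r+1)$-dimensional subspace.

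For fixed $x\in Z$, the planes $\Lambda_x\cap\Lambda_y$, $y\in Z\smallsetminus\{x\}$, meet pairwise non-trivially by \eqref{lambda}. So they lie in a $3$-dimensional space $\Sigma_x\subset\Lambda_x$. Next, $\Sigma_x\cap\Sigma_y$ contains the plane $\Lambda_x\cap\Lambda_y$, so all the $\Sigma_x$ lie in a $4$-dimensional subspace of $\cV^\star$. We take its annihilator for $\cK$, and $c=3$.
\end{proof}

Let $W\subset E$ be maximal among the subspaces that satisfy $\dim(W+\cK x)\le n-c$ for all $x$, and put $q:=\dim E/W\geq c$. By maximality, the image of $\cK$ in $\Hom(E,E/W)$ satisfies the assumption of Theorem~\ref{atkinson}, with $r=q-c$. The elements of $\cK$ with range in $W$ are singular, so they induce a $0^\star$-spec space on $W$. Hence
$$\binom n2-\binom c2\le\binom{q-c+1}2+\binom{n-q}2+\dim(\cK\cap\cH(W)),$$
that is,
$$\dim(\cK\cap\cH(W))\geq q(n-q)+(c-1)(q-c).$$
As $\dim\cH(W)=q(n-q)$, we get $\cH(W)\subset\cV$ and $(c-1)(q-c)=0$. By Corollary~\ref{placecor}, $W$ is $\cV$-invariant, so $W=0$. Then $q=n\geq4$, and hence $c=1$.

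The second part of Theorem~\ref{atkinson} now gives $\cK=P\Alt_n(\K)$ for some invertible $P$. If some $u\in\cK$ had a non-zero eigenvalue, with eigenvector $x$, we could find $u'\in P\Alt_n(\K)$ of rank $2$ with $u'(x)=u(x)$. Then $u'$ would have $0$ as a second eigenvalue. So $\cK$ is $0^\star$-spec and $\cV=\K I_n\oplus\cK$. This proves Theorem~\ref{main1}.

\section{On the rank $1$ operators in an optimal space}\label{rankone}

In this section $\cV$ is an optimal $k$-spec subspace of $\End(E)$, with $2\le k<n$, and we keep the notation of Proposition~\ref{pattern}.

\subsection{The case $m=k-1$}

\begin{prop}\label{corner}
If $m=k-1$, there are subspaces $W\subset W'$ of $E$ such that $\dim W'/W=m$ and $\cH(W,W')\subset\cV$.
\end{prop}

\begin{proof}
By Corollary~\ref{bound}, every good flag has an adapted basis in which
$$\cV\cap\fb=\K\id\oplus\Vect(E_{a,b}\mid a,b\in I,\ a\le b).$$
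Since $n-m\geq2$, every rank $1$ element $x\otimes\varphi$ of this space satisfies
\begin{equation}\label{support}
x\in\Vect(e_a\mid a\in I)\quad\text{and}\quad\varphi\in\Vect(e_a^\star\mid a\in I).
\end{equation}
This remains true after extending the scalars to $\Kbar$. Put $i:=\min I$ and $j:=\max I$.

\vskip 2mm
\noindent\emph{Step 1: $I$ is an interval, so that $j-i=m-1$.}
Suppose that $a\in I$, $a+1\notin I$ and $a<j$. Take two good flags that differ only in their $a$-th members, $E_a$ and $E'_a$. The second flag provides an operator $x\otimes\varphi\in\cV$ with $x\in E'_a\smallsetminus E_{a-1}$, $\varphi\neq0$ and $\varphi(E_{j-1})=0$. As $x\in E_{a+1}\subset E_{j-1}$, this operator also stabilizes the first flag, and \eqref{support} gives $x\in E_a$. This contradicts $E_a\cap E'_a=E_{a-1}$.

\vskip 2mm
\noindent\emph{Step 2: a large variety of rank $1$ operators.}
In this step and the next, varieties are taken over $\Kbar$. For a good flag, $\cV\cap\cH(E_{i-1},E_i)$ is spanned by the $E_{i,b}$ with $b\in I$. It has dimension $m$, and its non-zero elements have rank $1$. Good flags are dense in the flag variety, so these spaces are fibers of a vector bundle of rank $m$, defined over $\K$, on a dense open subset of that variety. The associated projective bundle $Y$ is irreducible of dimension $\binom n2+m-1$, and its $\K$-points are dense.

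Map $Y$ to $\PP(E)\times\PP(E^\star)$ by sending $x\otimes\varphi$ to $([x],[\varphi])$, and let $X$ be the closure of the image. Every point of $X$ gives an operator $x\otimes\varphi$ of $\cV\otimes\Kbar$. On the non-empty open subset of $Y$ where $\varphi(x)\neq0$, the flag is determined by $x$, $\varphi$ and the flag that it induces on $\Ker\varphi$. So the fibers there have dimension at most $\binom{n-1}2$, and
$$\dim X\geq n+m-2\geq n-1.$$

\noindent\emph{Step 3: $X$ is the product of its projections $X_1$ and $X_2$.}
Fix a good flag, and put $a:=n-\dim X_1$. By the projective dimension theorem, $X_1$ meets $\PP(E_a)$ at some point $[x]$. The fiber of $X$ over $[x]$ has dimension at least $\dim X-\dim X_1\geq a-1$, so it contains a point $[\varphi]$ with $\varphi(E_{a-1})=0$. Then $x\otimes\varphi$ stabilizes the flag, and \eqref{support} gives $a\geq i$. Thus $\dim X_1\le n-i$.

In the same way, with $b:=\dim X_2$, we find a point of $X$ such that $\varphi(E_b)=0$ and $x\in E_{b+1}$, and \eqref{support} gives $b\le j-1$. Hence
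$$\dim X_1+\dim X_2\le n-1+j-i=n+m-2\le\dim X,$$
and so $X=X_1\times X_2$.

\vskip 2mm
\noindent\emph{Step 4: conclusion.}
Let $W'\subset E$ and $W^\circ\subset E^\star$ be spanned by the $\K$-points of $X_1$ and of $X_2$, which are dense. Then $\cH(W,W')\subset\cV$, and $\dim W'+\dim W^\circ\geq n+m$, that is, $\dim W'-\dim W\geq m$.

Suppose that $W'$ contained $k=m+1$ vectors that are linearly independent modulo $W$. Then $\cH(W,W')$ would contain an operator of rank $k<n$ having them as eigenvectors for $k$ distinct non-zero eigenvalues. This is impossible, since $0$ would be one more eigenvalue. So $\dim W'/(W\cap W')\le m$, which forces $W\subset W'$ and $\dim W'/W=m$.
\end{proof}

\subsection{The case $k=2$ and $m=0$}

Here the partition has two classes, each with at least two elements. For every good flag, $\cV\cap\fb=\K\id\oplus\K p$, where $p$ is an idempotent whose diagonal is the indicator function of the first class. We call $i$ a \textbf{break} if $i$ and $i+1$ lie in different classes.

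\begin{prop}\label{break}
Assume that $k=2$, $m=0$ and $n\geq5$. For every break $i$, there is a subspace $W$ of dimension $n-i$ such that $\cH(W)\subset\cV$.
\end{prop}

\begin{proof}
Fix a good flag. Let $\cN$ be the space of the elements of $\cV$ that stabilize $E_a$ for all $a\neq i$ and induce zero on $E_a/E_{a-1}$ for all $a\notin\{i,i+1\}$. Both classes meet the complement of $\{i,i+1\}$, so $\cN\cap\fb=0$ and $\dim\cN\le1$.

Changing $E_i$ gives infinitely many other good flags, and each has its own idempotent $p'\in p+\cN$. These idempotents are distinct, because the new member of the flag is recovered from an eigenline of $p'$ on $E_{i+1}/E_{i-1}$. Hence $\cN=\K\nu$ for some $\nu\notin\fb$. As $p+t\nu$ is idempotent for infinitely many $t$, we have $\nu^2=0$.

\vskip 2mm
\noindent\emph{Step 1: there is $\tau\in\fa^\perp$ whose only pair of equal entries is $\tau_i=\tau_{i+1}$.}
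Let $(f_a)$ be the canonical basis of $\K^n$. We must show that $\xi:=f_a-f_b$, with $a\neq b$, lies in $\fa+\K(f_i-f_{i+1})$ only if $\{a,b\}=\{i,i+1\}$. Remove $i$ and $i+1$ from the two classes. On the remaining sets, $\xi$ takes constant values $\alpha$ and $\beta$, and $\xi_i+\xi_{i+1}=\alpha+\beta$. As $n\geq5$, one of these sets has several elements, and the corresponding value, say $\beta$, must be zero. If $\alpha\neq0$, the other set has one element and the entries of $\xi$ add up to $2\alpha\neq0$, which is false. So $\alpha=0$, as required.

\vskip 2mm
\noindent\emph{Step 2: $\nu$ has rank $1$ and lies in $\cH(E_{i-1},E_{i+1})$.}
Take $v\in\cV^\perp\cap\fb$ with diagonal $\tau$. On $E_{i+1}/E_{i-1}$, it induces a matrix $\tau_iI_2+cE_{1,2}$, while $\nu$ induces a matrix with trace zero and non-zero lower-left entry. So $\tr(v\nu)=0$ gives $c=0$. Therefore $v$ stabilizes all the modified flags, with the same diagonal. By Proposition~\ref{pattern}(a), it commutes with $p$ and with every $p'$, and hence with $\nu$.

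The generalized eigenspaces of $v$ are a plane of $E_{i+1}$ and $n-2$ lines, of which $i-1$ span $E_{i-1}$. The nilpotent operator $\nu$ stabilizes each of them, so it vanishes on the lines and has rank $1$ on the plane.

\vskip 2mm
\noindent\emph{Step 3: conclusion.}
Let $\nu$ and $\nu'$ come from any two good flags. Then $\tr(\nu\nu')=0$, since otherwise some $\nu+t\nu'$ has the eigenvalues $0$, $1$ and $-1$ (this is Lemma~2.3 of \cite{few}). For rank $1$ operators, this means that $\nu\nu'=0$ or $\nu'\nu=0$. The line $\cN$ depends regularly on the good flag, so these are two closed conditions on an irreducible set of pairs. One of them holds identically, and by symmetry so does the other.

Let $W$ be the sum of the ranges of all the operators $\nu$. Each $\nu$ vanishes on $W$, and hence
$$\nu\in\cH(W+E_{i-1},\,W\cap E_{i+1}).$$
So $W\cap E_{i+1}\neq0$ and $W+E_{i-1}\neq E$ for a generic flag, which gives $\dim W=n-i$. If $E_i\oplus W=E$, the space $\cH(W+E_{i-1},W\cap E_{i+1})$ is a line. It lies in $\cV$ when the flag is good, and hence for all such flags by density. These lines span $\cH(W)$.
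\end{proof}

\section{Invariant subspaces}\label{invariant}

\begin{prop}\label{inv}
Let $W\subset W'$ be subspaces of $E$, put $k:=\max(1+\dim W'/W,\,2)$, and assume that $k<n$. Let $\cV$ be an optimal $k$-spec space that contains $\cH(W,W')$. If $W$ and $W'$ are not both $\cV$-invariant, then $n=k+2$. If moreover $k\geq3$, then $\cV$ or $\cV^T$ is similar to a space $\cX_J$, $\cY_J$ or $\cZ_P$.
\end{prop}

\subsection{Setting things up}

For $u\in\cV$, let $c(u):W\to E/W$ be the induced map. We apply Corollary~\ref{placecor}.

If $W\neq W'$, every $u\in\cV$ stabilizes $W$ or $W'$. A vector space is not the union of two proper subspaces, so one of $W$ and $W'$ is $\cV$-invariant. After transposing, we may assume that it is $W'$.

If $W=W'$, then $\dim W/W_u=\dim W^u/W=1$ for all $u\notin\cV_W$, so every $c(u)$ has rank at most $1$. In a linear space of such maps, the non-zero elements share their kernel or share their range. After transposing, we may assume that they share their range. Then $W^u$ is the same for all $u\in\cV\smallsetminus\cV_W$. These elements span $\cV$, so this subspace is $\cV$-invariant, and we rename it $W'$.

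In both cases $W$ is not $\cV$-invariant, $W'$ is, $\dim W'/W=k-1$, and:
\begin{itemize}
\item[(A)] For all $u\in\cV\smallsetminus\cV_W$, the space $\Ker c(u)=W_u$ is a $u$-invariant hyperplane of $W$, and $u$ has no eigenvalue on $W_u$ or on $E/W'$.
\end{itemize}

\subsection{Case 1: the hyperplanes $W_u$ are all equal}

Their common value $H$ is $\cV$-invariant, and $\dim H+\dim E/W'=n-k$. By (A), the elements of $\cV$ with an eigenvalue on $H$ or on $E/W'$ lie in $\cV_W$. Lemma~\ref{span} shows that $n-k=2$ and that one of $H$ and $E/W'$ is a plane. On this plane $\cV$ induces $\K I_2\oplus\K J$, and $\cV_W$ consists of the elements that induce a scalar.

Assume that $k\geq3$, and let $e$ span the line $W/H$ of the $k$-dimensional space $W'/H$. If $u\in\cV$ induces $aI_2$ on the plane, then $u(e)=ae$. Indeed, $u$ would otherwise have two eigenvalues outside the block $W'/W$, and $\cH(W,W')$ allows us to put $k-1$ further ones in that block.

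So $u(e)$ depends only on the matrix $aI_2+bJ$ induced by $u$. It equals $ae+be'$ for a fixed $e'\in W'/H$, and $e'\notin\K e$ because $W$ is not invariant. With a basis of $W'/H$ that starts with $(e,e')$, we get $\cV\subset\cX_J$ if $H=0$, and $\cV\subset\cY_J$ if $W'=E$. The dimensions are equal, so these inclusions are equalities.

\subsection{Case 2: the hyperplanes $W_u$ are not all equal}

The non-zero maps $c(u)$ now share their range. So there is $y\in W'\smallsetminus W$ such that
$$u(w)=A_u(w)+\gamma_u(w)\,y\qquad(u\in\cV,\ w\in W),$$
where $A_u\in\End(W)$ and $\gamma_u\in W^\star$ are linear in $u$. The forms $\gamma_u$ make up a space of dimension $g\geq2$. Let $H$ be the intersection of their kernels, so that $\dim W/H=g$.

By (A), $\gamma_uA_u\in\K\gamma_u$ for all $u$. The coordinates $l_a$ of $\gamma_u$ are linear forms in $u$, the coordinates $Q_a$ of $\gamma_uA_u$ are quadratic forms in $u$, and $Q_al_b=Q_bl_a$ for all $a,b$. Two of the $l_a$ are linearly independent, so unique factorization gives a linear form $\alpha$ on $\cV$ with $Q_a=\alpha l_a$ for all $a$. With $B_u:=A_u-\alpha(u)\id$, we obtain
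\begin{equation}\label{alt}
\gamma_uB_u=0\quad\text{and}\quad\gamma_uB_v=-\gamma_vB_u\qquad(u,v\in\cV).
\end{equation}
In particular $B_v(W)\subset H$ when $\gamma_v=0$. Thus $\cV_W$ stabilizes $H$ and acts on $W/H$ by scalars.

Let $\varepsilon$ be the codimension of $\cV\cap\cH(H)$ in $\cH(H)$, and choose a maximal chain $H=H_0\subset\cdots\subset H_g=W$. The space $\cV_W+\sum_a\cH(H_a)$ stabilizes this chain and has the same diagonal blocks as $\cV_W$, so it is $k$-spec. Its dimension is at least $\dim\cV_W+\varepsilon+\binom g2$. Since $\cV$ is optimal and $\dim\cV=\dim\cV_W+g$, we get
$$\varepsilon+\binom g2\le g.$$
So either $g=2$ and $\varepsilon\le1$, or $g=3$ and $\varepsilon=0$. By (A) and Lemma~\ref{place}(a), applied within $W_u$ to the pair $(H,H)$, we also have:
\begin{itemize}
\item[(B)] If $u\in\cV\smallsetminus\cV_W$, and every linear map $W_u/H\to H$ is induced by an element of $\cV\cap\cH(H)$, then $u(H)\subset H$.
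\end{itemize}

Suppose that $g=2$, and let $w_1,w_2$ give a basis of $W/H$. The image of $\cV\cap\cH(H)$ under $h\mapsto(h(w_1),h(w_2))$ has codimension at most $1$ in $H\times H$. So it projects onto one of the factors, say the first. Choose $u$ with $W_u=H+\K w_1$. By (B), $u$ stabilizes the hyperplane $H$ of $W_u$, and so it has an eigenvalue on $W_u$. This contradicts (A).

Hence $g=3$ and $\varepsilon=0$. By (B), the space $H$ is $\cV$-invariant. As $\cV_W$ has codimension $3$, property (A) and Lemma~\ref{span} force $H=0$ and $W'=E$. Thus $\dim W=3$ and $n=k+2$.

Identify $W$ with $\K^3$ and write $\gamma_u=X^T$. Since $H=0$, the matrix $B_u$ depends only on $X$; call it $B(X)$. By \eqref{alt}, the bilinear map $(X',X)\mapsto X'^TB(X)$ is alternating. So it equals $(X'\times X)^TP$ for some $P\in\Mat_3(\K)$, which means that $B(X)=[X]P$.

If $Y^TPY=0$ for some $Y\neq0$, we can choose $X\neq0$ with $X^TY=0$ and $PY\in\K X$. Then $B(X)Y=0$, which contradicts (A). So $P$ is non-isotropic. In a basis of $E$ that starts with the basis of $W$ followed by $y$, we have $\cV\subset\cZ_P$, and the dimensions are equal. Proposition~\ref{inv} is proved.

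\section{Large spaces of matrices with at most $k$ eigenvalues, $k\geq2$}\label{end}

Let $\cV$ be an optimal $k$-spec subspace of $\Mat_n(\K)$, with $2\le k<n$ and $(n,k)\neq(4,2)$.

\subsection{The case $m=k-1$, and the proof of Theorem \ref{main3}}\label{endmain}

Take $W\subset W'$ as in Proposition~\ref{corner}. If they are not both invariant, Proposition~\ref{inv} shows that $n=k+2$, so $k\geq3$, and $\cV$ is one of the spaces in Theorem~\ref{main3}(ii).

Otherwise $\cV$ is block upper-triangular, with blocks of sizes $p$, $m$ and $q$. It contains $\cH(W,W')$, so its middle block and its three off-diagonal blocks are arbitrary. Deleting the middle rows and columns gives a subspace $\cS$ of $\Mat_p(\K)\vee\Mat_q(\K)$ with
$$\dim\cS=d(n,k)-m^2-m(p+q)=\binom{p+q}2+1.$$
The middle block can supply any $k-1$ eigenvalues, so $\cS$ is $1$-spec, and optimal.

By Theorem~\ref{main1} and Lemma~\ref{reducible}, there are two possibilities. Either $\cS=\K I_{p+q}\oplus(\cT\vee\cT')$ with blocks of sizes $p$ and $q$, and then $\cV=\K I_n\oplus(\cT\vee\Mat_{k-1}(\K)\vee\cT')$. Or $\cS$ is exceptional, $\{p,q\}=\{0,3\}$, and $\cV$ or $\cV^T$ is similar to a space $\cF\vee\Mat_{k-1}(\K)$.

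This proves Theorem~\ref{main3}. For $k=2$ and $m=1$, it shows that $\cV$ has type (i) in Theorem~\ref{main2}. In particular, the case $(n,k)=(3,2)$ is settled.

\subsection{Two lemmas on $2$-spec spaces}

\begin{lemma}\label{coupling}
Let $r\geq2$ and $r'\geq3$. Let $\cU$ be a subspace of $\Mat_r(\K)\times\Mat_{r'}(\K)$ of dimension $\binom r2+\binom{r'}2+2$ that contains $(I_r,0)$ and $(0,I_{r'})$. Assume that $A\oplus B$ has at most two eigenvalues for all $(A,B)\in\cU$. Then there is an optimal $1$-spec subspace $\cS'$ of $\Mat_{r'}(\K)$ such that one of the following holds:
\begin{enumerate}[(a)]
\item $\cU=\cS\times\cS'$ for some optimal $1$-spec space $\cS$;
\item $r=2$ and $\cU=(\K I_2\times\cS')\oplus\K(J,B)$ for some $J$ and some $B\notin\cS'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two components can be shifted independently by scalars. So if one component of an element of $\cU$ has an eigenvalue, the other has at most one. In particular $\cK:=\{A:(A,0)\in\cU\}$ and $\cK':=\{B:(0,B)\in\cU\}$ are $1$-spec.

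Take a good flag for $\cK$. By Proposition~\ref{pattern}, $\cK\cap\fb=\K I_r$. The space
$$\cS':=\{B:(A,B)\in\cU\text{ for some }A\in\fb\}$$
is $1$-spec, contains $\cK'$, and has dimension at least $\dim\cU-\binom r2-1$. So it is optimal.

Let $G$ be a line or a hyperplane in a good flag for $\cS'$. Then $\dim\cS'_G=\binom{r'}2+1-(r'-1)$. The pairs $(A,B)\in\cU$ with $B(G)\subset G$ form a subspace of codimension at most $r'-1$, whose first projection is $1$-spec. Hence
$$\dim\cK'_G\geq\dim\cU-(r'-1)-\binom r2-1=\dim\cS'_G.$$
So $\cK'_G=\cS'_G$, and Lemma~\ref{three} gives $\cK'=\cS'$.

The first projection $\cS$ of $\cU$ therefore has dimension $\binom r2+1$, and $\cU$ is the inverse image of the graph of a linear map $f:\cS\to\Mat_{r'}(\K)/\cS'$. As $\cS'$ is transverse, every class $f(A)$ contains a triangularizable matrix. So $\cS$ is $1$-spec, and optimal. If $(A,B)\in\cU$ and $A$ has an eigenvalue, then $\K B+\cS'$ is $1$-spec, and so $f(A)=0$. By Lemma~\ref{span}, applied with $H=W'=\K^r$, either $f=0$, or $\cS=\K I_2\oplus\K J$ and $\Ker f=\K I_2$.
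\end{proof}

\begin{lemma}\label{hyper}
Let $r\geq3$, let $\cS'$ be an optimal $1$-spec subspace of $\Mat_r(\K)$, and let $B\notin\cS'$ be such that $\cS'\oplus\K B$ is $2$-spec. Then $\cS'$ is standard.

Moreover, suppose that $\cS'=\K I_r\oplus\cT$, where $\cT=\cT_1\vee\cdots\vee\cT_s$ and $\cT_i=P_i\Alt_{n_i}(\K)$ with $P_i$ non-isotropic. Then $B$ is congruent modulo $\cT$ to a matrix $\beta_1I_{n_1}\oplus\cdots\oplus\beta_sI_{n_s}$ in which the $\beta_i$ take exactly two values.
\end{lemma}

\begin{proof}
If $r\geq4$, then $\cS'$ is standard by Theorem~\ref{main1}. If $r=3$, the optimal $2$-spec space $\cS'\oplus\K B$ is reducible by Section~\ref{endmain}, and Lemma~\ref{reducible} applies.

\vskip 2mm
\noindent\emph{Step 1: $B$ is block upper-triangular.}
Let $W$ be one of the $\cT$-invariant subspaces given by the blocks. Then $\cH(W)\subset\cT$. Suppose that $B(W)\not\subset W$. By Corollary~\ref{placecor}, every $u\in B+\cS'$ satisfies
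$$W_u=\{w\in W:Bw\in W\}\quad\text{and}\quad W^u=W+B(W),$$
with $\dim W^u/W_u=2$, and it has no eigenvalue on $W_u$ or on $\K^r/W^u$. These two subspaces do not depend on $u$, so they are $\cS'$-invariant. By Lemma~\ref{blocks}, some $u\in B+\cS'$ is triangularizable on both $W_u$ and $\K^r/W^u$. As $r\geq3$, this is a contradiction.

\vskip 2mm
\noindent\emph{Step 2: each diagonal block $B_i$ of $B$ lies in $\K I_{n_i}+\cT_i$.}
Put $\omega(x,y):=x^TP_i^{-1}y$. This form is non-isotropic, and $\cT_i$ consists of the operators $u$ with $\omega(x,u(x))=0$ for all $x$. Such an operator satisfies $\omega(u(x),u(x))=-\omega(x,u^2(x))$, so $\cT_i$ contains no non-zero nilpotent matrix. Hence $\cT_i\oplus\fb=\Mat_{n_i}(\K)$ for \emph{every} flag $(E_a)$ of $\K^{n_i}$.

Given a flag, choose non-zero vectors $e_a\in E_a$ with $\omega(e_a,E_{a-1})=0$. The unique element of $(B_i+\cT_i)\cap\fb$ has diagonal $(\rho(e_1),\dots,\rho(e_{n_i}))$, where
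$$\rho(x):=\frac{\omega(x,B_ix)}{\omega(x,x)}.$$
These diagonal entries are regular functions of the flag. Note also that, for $a<b$, any non-zero vectors $x,y$ with $\omega(y,x)=0$ occur as $e_a,e_b$ for some flag. Indeed, take $E_{a-1}$ in the common kernel of $\omega(x,\cdot)$ and $\omega(y,\cdot)$, add $x$, extend to $E_{b-1}$ within the kernel of $\omega(y,\cdot)$, and add $y$.

Suppose that $B_i\notin\K I_{n_i}+\cT_i$, so that $\rho$ is not constant and $n_i\geq2$.
\begin{itemize}
\item Assume that $n_i\geq3$. Take $x,x'$ with $\rho(x)\neq\rho(x')$, and $y\neq0$ with $\omega(y,x)=\omega(y,x')=0$. Then $\rho(y)$ differs from $\rho(x)$ or from $\rho(x')$. So no equality $\rho(e_a)=\rho(e_b)$ with $a<b$ holds for all flags, and a generic flag gives $n_i\geq3$ eigenvalues.
\item Assume that $n_i=2$. There is another diagonal block, and after adding an element of $\cT$ to $B$ we may assume that it has an eigenvalue $\mu$. The $3$-dimensional space $\K I_2+\cT_i+\K B_i$ is not $1$-spec, so some element of $B_i+\cT_i$ has two eigenvalues. Hence $\rho(e_1)\neq\rho(e_2)$ for some flag. For a generic flag, $\rho(e_1)$, $\rho(e_2)$ and $\mu$ are then distinct.
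\end{itemize}
In both cases some element of $B+\cT$ has three eigenvalues, which is excluded.

So $B$ has the stated form modulo $\cT$. The $\beta_i$ take at most two values by the $2$-spec condition, and at least two since $B\notin\cS'$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main2}}

It remains to consider the case $k=2$, $m=0$ and $n\geq5$. For each break $i$, Proposition~\ref{break} gives a subspace $W_i$ of dimension $n-i$ with $\cH(W_i)\subset\cV$. It is $\cV$-invariant by Proposition~\ref{inv}. An $\cH(W_i)$-invariant subspace either contains $W_i$ or is contained in it, so the $W_i$ form a chain. Put $W_0:=E$ and $W_n:=0$.

Take a good flag with $E_i\oplus W_i=E$ for every break $i$, and let $p\in\cV$ be its idempotent. If $W_j\subset W_i$ are consecutive in the chain, then $p$ acts on $W_i/W_j$ as it does on $E_j/E_i$, where its diagonal is constant. So it acts on the successive quotients alternately as $0$ and as $\id$.

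In a basis adapted to the chain, $\cV$ is block upper-triangular and its off-diagonal blocks are arbitrary. Let $r$ and $r'$ be the cardinalities of the two classes, with $r'\geq3$. Let $\cU\subset\Mat_r(\K)\times\Mat_{r'}(\K)$ consist of all pairs of block upper-triangular matrices whose diagonal blocks are those of one element of $\cV$, sorted according to the two classes. Then $\cU$ determines $\cV$, and it satisfies the assumptions of Lemma~\ref{coupling}.

By a dimension count, a block upper-triangular optimal $0^\star$-spec space has the form $\cT_1\vee\cdots\vee\cT_s$ for the same blocks, with each $\cT_i$ optimal. On the other hand, an exceptional space is irreducible, as is $\K I_2\oplus\K J$, so each of them can only occupy a single block. We can now conclude.
\begin{itemize}
\item In case (a) of Lemma~\ref{coupling}, $\cV$ has type (i), (iii) or (iv), according to whether none, one or both of $\cS$ and $\cS'$ are exceptional.
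\item In case (b), Lemma~\ref{hyper} shows that $\cS'$ is standard. A block-diagonal change of basis puts its $0^\star$-spec part in the form of Theorem~\ref{trivial}. By Lemma~\ref{hyper} again, after rescaling $(J,B)$ and changing $B$ modulo $\cS'$, the matrix $B$ is non-scalar and block-diagonal, each block being zero or an identity matrix. So $\cV$ has type (ii).
\end{itemize}
Theorem~\ref{main2} is proved.

\subsection{Proof of Corollary \ref{maincor}}

(a) The spaces of Theorem~\ref{OS} are $\overline k$-spec over every field. So an optimal $\overline k$-spec space is an optimal $k$-spec space, and Theorem~\ref{main3} applies. By Lemma~\ref{place}(b), each of $\cX_J$, $\cY_J$ and $\cZ_P$ contains a matrix with $k$ eigenvalues in $\K$ and a further one in $\Kbar\smallsetminus\K$. These spaces are therefore ruled out.

In the other cases, the space $\cS$ of Section~\ref{endmain} must be $\overline1$-spec. If $r\geq2$ and $P$ is non-isotropic, a rank $2$ matrix of $P\Alt_r(\K)$ is not nilpotent and has no non-zero eigenvalue in $\K$, so it has two conjugate eigenvalues in $\Kbar$. Hence, by Theorem~\ref{trivial}, $\cT$ and $\cT'$ are similar to $\NT_p(\K)$ and $\NT_q(\K)$. Finally, if the characteristic is not $3$, the trace zero matrices in a $\overline1$-spec subspace of $\Mat_3(\K)$ are nilpotent, so such a space is not exceptional.

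\vskip 2mm
(b) If $\cV$ is $k^\star$-spec, then $\widetilde\cV:=\K I_{n+4}\oplus(\cV\vee\NT_4(\K))$ is $(k+1)$-spec. If $\cV$ is optimal, so is $\widetilde\cV$, as one sees from the example $\Mat_k(\K)\vee\NT_{n-k}(\K)$. By Theorem~\ref{main3}, $\widetilde\cV$ is then similar to $\K I_{n+4}\oplus(\cT\vee\Mat_k(\K)\vee\cT'')$, where we take $\cT$ and $\cT''$ in the form of Theorem~\ref{trivial}.

The diagonal blocks of this space are irreducible and its off-diagonal blocks are arbitrary, so its only invariant subspaces are those given by the blocks. The last four blocks must therefore have size $1$, that is, $\cT''=\cT'\vee\NT_4(\K)$. We recover $\cV$ by restricting to the $n$-dimensional invariant subspace the elements whose last diagonal entry is zero. This gives $\cT\vee\Mat_k(\K)\vee\cT'$.

\section{The characteristic $2$ case}\label{char2}

Let $\K$ be infinite with characteristic $2$. The proofs of Theorems~\ref{main1} and~\ref{main3} used the assumption on the characteristic in two places only: the choice of $\tau$ in Proposition~\ref{pattern}, and the case $W=W'$ of Lemma~\ref{place}(b). Three adjustments are therefore enough to obtain Theorem~\ref{main4}.

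\paragraph{Proposition \ref{pattern} and Corollary \ref{bound}.}
A generic $\tau\in\fa^\perp$ is now constant on each class $\{a,b\}$ with two elements, and no other coincidence is added. So \eqref{shape} holds with one additional matrix $E_{a,b}$ for each such class. Assume that $n\geq k+2$, and that $k=1$ or $k\geq5$. If $m=k-1$, there is no such class. If $m\le k-2$, there are at most $k-m$ of them, and
$$\binom m2+k-m<\binom{k-1}2;$$
by convexity, it suffices to check this for $m=0$ and $m=k-2$. So Corollary~\ref{bound} holds for these pairs $(n,k)$. In particular, the bound $\binom r2+1$ holds for $1$-spec subspaces of $\Mat_r(\K)$ when $r\neq2$, as is known from \cite{sole}.

\paragraph{Lemma \ref{reducible} for $p+q\geq5$.}
Only a block of size $2$ needs attention. By transposing, we may assume that $q=2$ and $p\geq3$. The first projection of $\cU$ has dimension at most $\binom p2+1$, so $\cT'$ is still a line. Let $(A,B)\in\cU$, and suppose that $A$ has an eigenvalue $\lambda$. Then $\K(B-\lambda I_2)+\cT'$ is $0^\star$-spec, so $B\in\K I_2+\cT'$ by Theorem~\ref{trivial}. Such pairs span $\cU$ by Lemma~\ref{span}. Hence the second projection of $\cU$ has dimension $2$, and the proof ends as before.

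\paragraph{The invariance of $W$ in Section \ref{one}.}
Let $\cV$ be an optimal $1$-spec space that contains $\cH(W)$, with $n\geq5$, and suppose that $W$ is not invariant. By Lemma~\ref{place}(a), every $u\in\cV\smallsetminus\cV_W$ satisfies $\dim W/W_u=\dim W^u/W=1$ and has no eigenvalue on $W_u$ or on $E/W^u$. As in Section~\ref{invariant}, we reach property (A), with $\dim W'/W=1$. From there, the determination of $n$ uses only (A), the transversality of $\cV$, its optimality, and the fact that $\id\in\cV$. In both Cases 1 and 2 it gives $n=\dim W'/W+3=4$, a contradiction.

\vskip 3mm
With these adjustments, Section~\ref{one} proves Theorem~\ref{main4} for $k=1$. For $k\geq5$ and $n\geq k+4$, the proofs of Propositions~\ref{corner} and~\ref{inv} are unchanged. The space $\cS$ of Section~\ref{endmain} then has size $n-k+1\geq5$, so the case $k=1$ and Lemma~\ref{reducible} apply to it. This completes the proof of Theorem~\ref{main4}.

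\end{document}
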